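\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bL}{\mathbf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator*{\Res}{Res}

\title{Asymptotics of solutions for nonlocal elliptic problems
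without the nontangency condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic problems of order $2m$ in plane domains whose boundary conditions involve the values of the solution on interior curves. These curves may reach the boundary at any angle, including zero. We give a necessary and sufficient condition for the Fredholm property in weighted spaces. Whenever the problem is Fredholm for two weights, we obtain the complete asymptotics of solutions between these weights, the index formula, and formulas for the coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf I.} Bitsadze and Samarskii \cite{BS} posed an elliptic problem in which the values of the solution on a part $\Upsilon$ of the boundary are tied to its values on a curve $\Omega(\Upsilon)$ inside the domain $G$. If this curve reaches the boundary, solutions have singularities near a finite set $\cK$, and one works in the Kondrat'ev spaces $H_a^{l+2m}(G)$ \cite{Ko}. The theory for equations of order $2m$ is due to Skubachevskii: see \cite{S86,S91} for the Fredholm property, \cite{S08} for necessary conditions, and \cite{S86,S10} for asymptotic formulas. Gurevich \cite{Gn} proved that the Fredholm property and the index persist when linear transformations $\Omega$ are replaced by nonlinear ones with the same linear part. Harmonic functions and nonlocal perturbations of second-order Dirichlet problems were studied by other methods in \cite{Bi,Ki,GM}.

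Our starting point is Gurevich's paper \cite{G}. There a solution $u\in H_a^{l+2m}(G)$ whose right-hand side has a weight exponent $a_1<a$ is expanded near $\cK$. The indices for $a$ and $a_1$ are compared, and the coefficients of the expansion are expressed through the right-hand side. The assumptions are:
\begin{enumerate}
\item[(i)] the curves $\Omega(\Upsilon)$ are not tangent to $\partial G$;
\item[(ii)] near the conjugation points the transformations are linear and the domain is an angle;
\item[(iii)] $a-a_1<1$;
\item[(iv)] (for the coefficients) each solution of the homogeneous problem in $H_a^{l+2m}(G)$ belongs to $H_{a_1}^{l+2m}(G)$.
\end{enumerate}
Assumptions (ii)--(iv) are made in \cite{G} for simplicity, whereas (i) is regarded as essential. It is also imposed in \cite{Gn,GS}, and we know of no theory of equations of order $2m$ without it.

\medskip
{\bf II.} We remove all four assumptions. Put $\delta=a+1-l-2m$.

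We prove that the problem is Fredholm if and only if the line $\im\lambda=\delta$ contains no eigenvalues of the model problem and a second condition $(\mathrm E_\delta)$ holds (Theorem~\ref{tF}). The second condition concerns high frequencies on the boundary and is void under (i).

The main result is that the asymptotics, the index formula and the formulas for the coefficients hold \emph{as soon as the problem is Fredholm for the two weights} (Theorems~\ref{tA} and~\ref{tC}). This hypothesis is sharp: if the problem is Fredholm for $a$ but not for $a_1$, no expansion with finitely many terms exists.

We then compute $(\mathrm E_\delta)$ when at most one tangential term is attached to each end of each boundary arc, as is automatic in the configuration of \cite{G}. For contact of finite order it takes one of three explicit forms (Corollary~\ref{cor}). Contact of infinite order is covered by Theorem~\ref{tT}, except for one degenerate case with $m\ge2$. In that case, and for several tangential terms at one end, we have the general criterion but only a sufficient explicit condition. It turns out that under tangency the model problem no longer determines the Fredholm property, and nonlinear terms of $\Omega$ can destroy it.

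The construction of the asymptotic terms follows Kondrat'ev \cite{Ko}. The description of the coefficients by singular solutions of the adjoint problem goes back to Maz'ya and Plamenevskii; see \cite{NP,G}. For the tangential terms we borrow ideas from the theory of limit operators \cite{RRS} and of weighted shift operators \cite{AL,Ma}; see \cite{BNSS} for recent Fredholm criteria for boundary value problems with shifts. The discs and spirals of Section~\ref{sE} have counterparts in the spectra of composition operators \cite{Co}.

\medskip
{\bf III.} Section~\ref{sS} states the problem. The Fredholm criterion is proved in Section~\ref{sF}. Section~\ref{sA} treats the asymptotics and the index, and Section~\ref{sC} the coefficients. In Section~\ref{sT} we compute $(\mathrm E_\delta)$. Section~\ref{sE} contains an example.

\section{Statement of the problem in a bounded domain}\label{sS}

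{\bf I.} Let $G\subset\mathbb R^2$ be a bounded domain and $\cK\subset\bar G$ a finite set. Suppose that $\partial G\setminus\cK$ consists of finitely many open arcs $\Upsilon_\sigma$, that each $\bar\Upsilon_\sigma$ is a $C^\infty$ embedded segment with endpoints in $\cK$, and that at each point of $\cK\cap\partial G$ two arcs meet at an interior angle in $(0,2\pi)$. For each $\sigma$ we are given finitely many $C^\infty$ immersions $\Omega_{\sigma s}:\bar\Upsilon_\sigma\to\bar G$ which take $\Upsilon_\sigma$ into $G\setminus\cK$ and its endpoints into $\cK$. Consider the problem
\begin{gather}
\mathbf Pu=f\quad\text{in }G\setminus\cK,\label{eP}\\
B_{\sigma\mu}u+\sum_s(T_{\sigma\mu s}u)\circ\Omega_{\sigma s}=f_{\sigma\mu}\quad\text{on }\Upsilon_\sigma,\qquad\mu=1,\dots,m.\label{eB}
\end{gather}
The differential operators have complex coefficients in $C^\infty(\mathbb R^2)$. The order of $\mathbf P$ is $2m$, the order of $B_{\sigma\mu}$ is $m_{\sigma\mu}\le2m-1$, and the order of $T_{\sigma\mu s}$ is at most $m_{\sigma\mu}$. The following is assumed throughout.

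\begin{condition}
The operator $\mathbf P$ is properly elliptic in $\bar G$, and $\{B_{\sigma\mu}\}_{\mu=1}^m$ covers $\mathbf P$ on $\bar\Upsilon_\sigma$.
\end{condition}

Near $g\in\cK$ take polar coordinates $(r,\omega)$ and put $t=\ln r$. If $g\in\partial G$, the domain is given by $\omega_-(r)<\omega<\omega_+(r)$ with $\omega_\pm$ smooth up to $r=0$. We replace $\omega$ by the affine function of $\omega$ that takes $\omega_\pm(r)$ to $\omega_\pm(0)$. A punctured neighborhood of $\cK$ becomes a left half of the cylinder $\cC=\mathbb R\times\Sigma$, where $\Sigma$ is a disjoint union of intervals (for $g\in\partial G$) and circles (for $g\in G$). We fix a smooth cut-off $\eta(t)$ supported in this half and equal to $1$ near $t=-\infty$.

Sobolev spaces $W_2^k$ on $G\setminus\cK$ and on the arcs are taken with respect to a metric equal to $dt^2+d\omega^2$ near $\cK$. Let $\varrho>0$ be smooth on $\bar G\setminus\cK$ and equal to $r$ near $\cK$. For integers $l\ge0$ put
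$$
Z^l=\prod_{\sigma,\mu}W_2^{l+2m-m_{\sigma\mu}-1/2}(\Upsilon_\sigma),\quad
X^l_\delta=\varrho^{-\delta}W_2^{l+2m},\quad
Y^l_\delta=\varrho^{-\delta}(W_2^l\times Z^l).
$$
The superscript $\infty$ means the intersection over all $l$. The spaces $X^l_\delta(\cC)$, $Y^l_\delta(\cC)$ are defined in the same way with $\varrho=e^t$. Multiplying \eqref{eP} by $\varrho^{2m}$ and \eqref{eB} by $\varrho^{m_{\sigma\mu}}$, we obtain a bounded operator
$$
\bL=\bL_\delta:X^l_\delta\to Y^l_\delta .
$$
For $\delta=a+1-l-2m$ the space $X_\delta^l$ is $H_a^{l+2m}(G)$, and $\bL_\delta$ is the operator of \cite{G} up to these factors. Smooth functions vanishing near $\cK$ are dense in $X^l_\delta$ and $Y^l_\delta$.

\medskip
{\bf II.} We call each of the two ends of an arc a \emph{side}. A \emph{branch} $e$ is a side of $\Upsilon_\sigma$ together with one of the maps $\Omega_{\sigma s}$. In cylindrical coordinates a branch has the form
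$$
t\mapsto(\psi_e(t),\omega_e(t)),\qquad \psi_e(t)=t+\ell_e(r),\quad \ell_e(0)=\ln\beta_e,
$$
where $\ell_e$ and $\omega_e$ are smooth functions of $r=e^t$ up to $r=0$. The number $\beta_e>0$ is the dilation coefficient of $\Omega_{\sigma s}$ at the endpoint.

\begin{lemma}\label{lExp}
There are operators $\cL_k:X^{l+k}_\delta(\cC)\to Y^l_\delta(\cC)$, $k\ge0$, commuting with translations in $t$, such that for all $N,l,\delta$ the operator
$$
\eta\bL-\sum_{k=0}^Ne^{kt}\cL_k\eta:\ X^{l+N+1}_\delta\to Y^l_{\delta-N-1}(\cC)
$$
is bounded. Its values are supported in a fixed left half of $\cC$. The operators $\eta\bL-\cL_0\eta$ and $\bL\eta-\eta\cL_0$ are compact from $X^{l+1}_\delta$ to $Y^l_\delta$.
\end{lemma}

\begin{proof}
Only a neighborhood of $t=-\infty$ matters. There the coefficients of $\bL$ are smooth in $(r,\omega)$, and the nonlocal terms are sums of expressions $c(r)(\partial^\alpha u)(t+\ell_e(r),\omega_e(r))$. Apply Taylor's formula in $r$, keeping $t$ fixed; its coefficients define $\cL_k$. The remainder of a nonlocal term is $r^{N+1}$ times an integral over $\tau\in[0,1]$ of traces of derivatives of $u$, of order at most $|\alpha|+N+1$, on the curves $(t+\ell_e(\tau r),\omega_e(\tau r))$. These curves lie in $\bar\cC$ and have uniformly bounded derivatives, so the trace theorem applies uniformly. The last two operators map $X^{l+1}_\delta$ boundedly into $Y^{l+1}_\delta\cap Y^l_{\delta-1}$ and their values vanish for large $t$. This gives compactness.
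\end{proof}

The transform $\hat v(\lambda)=\int e^{-i\lambda t}v\,dt$ turns $\cL_k$ into an entire operator-valued function $\tL_k(\lambda)$. The operator $\tL_0(\lambda)$ is the usual model problem, written for all points of $\cK$ at once. It is an ordinary differential equation of order $2m$ on $\Sigma$ with $2m$ conditions for each interval. Hence it is Fredholm of index zero. By \emph{eigenvalues} we mean those of $\tL_0$.

Let $\mathcal Q_\lambda$ be the space of functions $e^{i\lambda t}\sum t^k\varphi_k(\omega)$, where the sum is finite and $\varphi_k\in C^\infty(\bar\Sigma)$. Let $\mathcal Q'_\lambda$ be the analogous space of right-hand sides. Suppose that $\tL_0$ is invertible at some point. Then $\tL_0^{-1}$ is meromorphic, the map $\cL_0:\mathcal Q_\lambda\to\mathcal Q'_\lambda$ is onto, and the dimension of its kernel $\mathcal Z_\lambda$ is the full multiplicity of $\lambda$ \cite{GoS,NP}. (Elements of $\mathcal Q_\lambda$ are residues of $e^{izt}\Phi(z)$ at $z=\lambda$, and $\cL_0$ multiplies $\Phi$ by $\tL_0(z)$.)

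\section{Fredholm solvability}\label{sF}

{\bf I.} Identify each arc with $\mathbb R$ by a coordinate equal to $\ln r$ on one side and to $-\ln r$ on the other. When dealing with a given side, we orient the coordinate so that $t=\ln r$ there. Put $\mathcal H=\bigoplus_\sigma L_2(\mathbb R)^m$, and let $\Pi_R$ be the projection onto the frequencies $|\xi|\le R$. Let $\fJ$ consist of the bounded operators $J$ in $\mathcal H$ such that
$$
\|J(I-\Pi_R)\|+\|(I-\Pi_R)J\|\to0\quad(R\to\infty).
$$
Let $\fA$ consist of the bounded operators $A$ with $A\fJ\subset\fJ$ and $\fJ A\subset\fJ$. Then $\fA$ is a $C^*$-algebra and $\fJ$ is a closed ideal in it. We write $\equiv$ for equality modulo $\fJ$. An operator bounded in $W_2^{s}$ and $W_2^{-s}$ for some $s>0$ belongs to $\fA$. Pseudodifferential operators of negative order belong to $\fJ$.

An operator $A\in\fA$ is invertible modulo $\fJ$ if and only if, for some $C$ and $R$,
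\begin{equation}\label{eE}
\|\phi\|\le C\|A\phi\|,\quad\|\phi\|\le C\|A^*\phi\|\qquad\text{whenever }\Pi_R\phi=0.
\end{equation}
Necessity is immediate. Conversely, \eqref{eE} shows that $(I-\Pi_R)A^*A(I-\Pi_R)+\Pi_R\equiv A^*A$ is invertible, and similarly for $AA^*$.

We use matrix symbols of the class $S^0_{1,1/2}$, that is, $|\partial_t^j\partial_\xi^kb|\le C_{jk}\langle\xi\rangle^{j/2-k}$ on $\mathbb R^2$. The standard calculus \cite{Ku} gives
\begin{equation}\label{eCalc}
\begin{gathered}
\Op(b)\Op(c)\equiv\Op(bc),\qquad\Op(b)^*\equiv\Op(b^*),\\
\|\Op(b)\|_{\fA/\fJ}\le\limsup_{|\xi|\to\infty}\,\sup_t\|b(t,\xi)\|.
\end{gathered}
\end{equation}
Call $b\in S^0_{1,1/2}$ \emph{admissible} if it vanishes for large positive $t$ and tends to zero as $|\xi|\to\infty$, locally uniformly in $t$. Extend each $\psi=\psi_e$ to a diffeomorphism of $\mathbb R$ which is a translation for large positive $t$. Put $S_\psi\phi=\sqrt{\psi'}\,\phi\circ\psi$; this is a unitary element of $\fA$. For admissible $b$,
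\begin{equation}\label{eCh}
S_\psi\Op(b)S_\psi^{-1}\equiv\Op\bigl(b(\psi(t),\xi/\psi'(t))\bigr)\equiv\Op\bigl(b(\psi(t),\xi)\bigr).
\end{equation}
The first relation is the change of variables formula. The second follows from \eqref{eCalc}, because $\psi'\to1$ as $t\to-\infty$ and both symbols tend to zero for bounded $t$. For the same reason, powers of $\psi'$ multiplying an admissible symbol can be dropped.

\medskip
{\bf II.} A branch $e$ of a side $\gamma\subset\Upsilon_\sigma$ is \emph{tangential} if its image is tangent to a side $\gamma'\subset\Upsilon_{\sigma'}$. We then write $e:\gamma\to\gamma'$ and denote by $\eps_e(t)>0$ the distance from $\omega_e(t)$ to the endpoint of $\Sigma$ corresponding to $\gamma'$. This is a smooth function of $r$ which vanishes at $r=0$.

Take the principal parts $P^0$, $B^0_\mu$, $T^0_\mu$ of $\mathbf P$, $B_{\sigma'\mu}$, $T_{\sigma\mu s}$ at the vertex of $\gamma'$ (for $T_{\sigma\mu s}$, the part of order $m_{\sigma\mu}$). Write them in the frame formed by the unit tangent to $\gamma'$, directed away from the vertex, and the inner normal. For $\xi\ne0$ let $k_\nu(x,\xi)$ be the solution, decaying as $x\to+\infty$, of
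\begin{equation}\label{ek}
P^0(\xi,D_x)k_\nu=0,\qquad B^0_\mu(\xi,D_x)k_\nu|_{x=0}=|\xi|^{m_{\sigma'\mu}}\delta_{\mu\nu}.
\end{equation}
Then $k_\nu(x,\xi)=k_\nu(x|\xi|,\operatorname{sgn}\xi)$. Define an $m\times m$ matrix by
$$
M_e(s)_{\mu\nu}=\beta_e^{-m_{\sigma\mu}}\,T^0_\mu(\pm1,D_x)k_\nu(x,\pm1)\big|_{x=|s|},\qquad\pm s>0 .
$$
It has limits $M_e(\pm0)$ and decays exponentially with all derivatives. Put
$$
b_e(t,\xi)=\chi_0(t)\chi_1(\xi)M_e(\eps_e(t)\xi).
$$
Here the cut-off $\chi_0$ equals $1$ near $-\infty$ and is supported far to the left, while $\chi_1$ vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Since $\eps_e\ge0$ has bounded derivatives, Taylor's formula gives Glaeser's inequality $|\eps_e'|^2\le C\eps_e$. The chain rule then yields
\begin{equation}\label{eSym}
|\partial_t^j\partial_\xi^kb_e|\le C_{jk}\langle\xi\rangle^{j/2-k}e^{-c\eps_e(t)|\xi|},\qquad c>0.
\end{equation}
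Thus $b_e$ is admissible, whatever the order of contact. Let $\cT_e=\Op(b_e)S_{\psi_e}$, acting from functions on $\Upsilon_{\sigma'}$ to functions on $\Upsilon_\sigma$. Put $\cT_\delta=\sum\beta_e^{-\delta}\cT_e$, where the sum is over the tangential branches.

\medskip\noindent
{\bf Condition $(\mathrm E_\delta)$.} {\it The operator $I+\cT_\delta$ is invertible modulo $\fJ$; equivalently, it satisfies \eqref{eE}.}

\begin{theorem}\label{tF}
For any $l\ge0$, the operator $\bL_\delta:X^l_\delta\to Y^l_\delta$ is Fredholm if and only if $(\mathrm E_\delta)$ holds and the line $\im\lambda=\delta$ contains no eigenvalues. In this case $\|\tL_0(\lambda)^{-1}\|$ grows at most polynomially on that line, for each $l\ge1$.
\end{theorem}

{\bf III.} To prove the theorem we reduce the problem to the boundary. Write $\varrho^\delta\bL\varrho^{-\delta}=\{P,B+T\}$, where $T$ is the nonlocal part. In this way we work in the unweighted spaces, which we denote by $X^l$, $Y^l$. We write $\|\cdot\|_l$ for the norms in $X^l$, $Y^l$, $Z^l$.

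We need three standard facts about the local problem $\{P,B\}$, valid for all $l\ge0$ (see \cite[Chapter~2]{LM}, \cite[\S20.1]{H}). They are local, and their constants are uniform because the coefficients converge with all derivatives as $t\to-\infty$.
\begin{enumerate}
\item[(L1)] If $u\in X^l$ and $\{Pu,Bu\}\in Y^{l+1}$, then $u\in X^{l+1}$ and $\|u\|_{l+1}\le C(\|\{Pu,Bu\}\|_{l+1}+\|u\|_l)$.
\item[(L2)] There is an operator $Q$, independent of $l$, such that $Q:W_2^l\to X^l$ and $PQ-I:W_2^l\to W_2^{l+1}$ are bounded.
\item[(L3)] Let $(t,x)$ be collar coordinates along $\Upsilon_\sigma$, with $x$ the angular distance to the side near $\cK$. Let $k_\nu(t;x,\xi)$ solve \eqref{ek} for the principal parts of $P,B$ frozen at $(t,0)$, and let $\zeta(x)$ be a cut-off equal to $1$ near $0$. Define, in each collar,
$$
Kh=\frac{\zeta(x)}{2\pi}\sum_\nu\int e^{it\xi}\chi_1(\xi)|\xi|^{-m_{\sigma\nu}}k_\nu(t;x,\xi)\hat h_\nu(\xi)\,d\xi .
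$$
Then $K:Z^l\to X^l$, $PK:Z^{l-1}\to W_2^l$ and $BK-I:Z^{l-1}\to Z^l$ are bounded.
\end{enumerate}
Let $\Lambda=\langle D_t\rangle$, and let $\Lambda_l=\operatorname{diag}\Lambda^{l+2m-m_{\sigma\mu}-1/2}:Z^l\to\mathcal H$.

\begin{lemma}\label{lRed}
For every $l\ge0$, we have $A_l:=I+\Lambda_lTK\Lambda_l^{-1}\equiv I+\cT_\delta$.
\end{lemma}

\begin{proof}
The symbol of $K$ decays like $e^{-cx|\xi|}$. Hence the parts of the curves $\Omega_{\sigma s}(\Upsilon_\sigma)$ that stay at a positive distance from the boundary, in the cylindrical metric, contribute smoothing operators. There remain the tangential branches near $t=-\infty$. Substituting $(\psi_e(t),\eps_e(t))$ for $(t,x)$, we find that $e$ contributes to $(TKh)_\mu$ the term
$$
\frac1{2\pi}\sum_\nu\int e^{i\psi_e(t)\xi}\langle\xi\rangle^{m_{\sigma\mu}-m_{\sigma'\nu}}c_{\mu\nu}(t,\xi)\hat h_\nu(\xi)\,d\xi .
$$
The symbol $c$ satisfies \eqref{eSym}. Freezing the coefficients at the vertex gives
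$$
c-\beta_e^{-\delta}b_e=O\bigl((e^t+\langle\xi\rangle^{-1})e^{-c'\eps_e(t)|\xi|}\bigr),\qquad c'>0,
$$
where $\beta_e^{-\delta}$ is the limit of $e^{\delta(t-\psi_e(t))}$. This difference tends to zero as $|\xi|\to\infty$, uniformly in $t$. Conjugation by $\Lambda_l$ cancels the powers of $\langle\xi\rangle$, up to powers of $\psi'_e$ and terms of negative order. Now apply \eqref{eCalc} and \eqref{eCh}.
\end{proof}

Let $u\in X^l$ and $\{P,B+T\}u=\{f,\mathbf f\}$. Put $h=B(u-Qf)$ and $w=u-Qf-Kh$. By (L2) and (L3), $\{Pw,Bw\}\in Y^{l+1}$. Therefore (L1) gives
\begin{equation}\label{eDec}
\begin{gathered}
u=Qf+Kh+w,\qquad\|h\|_l+\|w\|_{l+1}\le C\|u\|_l,\\
(I+TK)h=\mathbf f-(B+T)Qf-Tw .
\end{gathered}
\end{equation}

\begin{lemma}\label{lReg}
Let $(\mathrm E_\delta)$ hold and $l\ge0$.

{\rm(a)} If $u\in X^l_\delta$ and $\bL u\in Y^{l+1}_\delta$, then $u\in X^{l+1}_\delta$ and
\begin{equation}\label{eApr}
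\|u\|_{X^{l+1}_\delta}\le C\bigl(\|\bL u\|_{Y^{l+1}_\delta}+\|u\|_{X^l_\delta}\bigr).
\end{equation}

{\rm(b)} There is a bounded operator $\mathcal R:Y^l_\delta\to X^l_\delta$ such that $\mathcal S=\bL\mathcal R-I$ is bounded from $Y^l_\delta$ to $Y^{l+1}_\delta$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lRed}, $J=\Lambda A_l\Lambda^{-1}-A_l=A_{l+1}-A_l\in\fJ$. The bounded operators $\Lambda^{(n)}=(\Lambda^{-1}+1/n)^{-1}$ satisfy
$$
\Lambda^{(n)}A_l(\Lambda^{(n)})^{-1}=A_l+(I+\Lambda/n)^{-1}J .
$$
The right-hand side obeys the first estimate in \eqref{eE} with $C$ and $R$ independent of $n$. Hence
$$
\|\Lambda^{(n)}\phi\|\le C(\|\Lambda^{(n)}A_l\phi\|+\|\phi\|),\qquad\phi\in\mathcal H.
$$
Take $\phi=\Lambda_lh$ and let $n\to\infty$. Since $(I+TK)h\in Z^{l+1}$ by \eqref{eDec}, we obtain $h\in Z^{l+1}$ with the corresponding estimate. Now \eqref{eDec} gives (a).

(b) Let $A_lA'=I+J$ with $J\in\fJ$. Choose $R$ with $\|(I-\Pi_R)J\|<1$ and replace $A'$ by $A'(I+(I-\Pi_R)J)^{-1}$. Then $A_lA'-I$ takes values in the range of $\Pi_R$. By (L2) and (L3), we can put
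$$
\mathcal R\{f,\mathbf f\}=Qf+K\Lambda_l^{-1}A'\Lambda_l\bigl(\mathbf f-(B+T)Qf\bigr).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tF}]
We shall use two observations. For smooth compactly supported $v$ on $\bar\cC$, put $v_\tau=e^{\delta\tau}v(t+\tau,\omega)$. As $\tau\to+\infty$, the functions $v_\tau$ keep their norm in $X^l_\delta$ and tend weakly to zero. By Lemma~\ref{lExp}, $\bL v_\tau-\cL_0v_\tau\to0$ in $Y^l_\delta$.

Next, by Plancherel's theorem, the norm in $X^l_\delta(\cC)$ is equivalent to the $L_2$ norm, over the line $\im\lambda=\delta$, of
$$
|\hat v|_{l,\lambda}=\sum_{j\le l+2m}\langle\lambda\rangle^{l+2m-j}\|\partial_\omega^j\hat v(\lambda)\|_{L_2(\Sigma)} .
$$
The same is true for $Y^l_\delta(\cC)$, with the analogous norms $|\cdot|_{l,\lambda}$. Concentrating $\hat v$ near one point, we see that an estimate for $\cL_0$ implies the same estimate for $\tL_0(\lambda)$, uniformly on the line.

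\smallskip
1) \emph{Sufficiency.} Apply \eqref{eApr} to $v_\tau$. We obtain
$$
|\varphi|_{l+1,\lambda}\le C\bigl(|\tL_0(\lambda)\varphi|_{l+1,\lambda}+\langle\lambda\rangle^{-1}|\varphi|_{l+1,\lambda}\bigr).
$$
The last term is absorbed for large $|\lambda|$. Since $\tL_0(\lambda)$ has index zero and there are no eigenvalues on the line, $\tL_0(\lambda)^{-1}$ is uniformly bounded in these norms. This proves the polynomial bound and shows that $\cL_0:X^{l+1}_\delta(\cC)\to Y^{l+1}_\delta(\cC)$ is an isomorphism.

By Lemma~\ref{lReg}, the unit ball of $\ker\bL_\delta$ is bounded in $X^{l+2}_\delta$. On the kernel, $\eta u=\cL_0^{-1}(\cL_0\eta-\eta\bL)u$. By Lemma~\ref{lExp} and Rellich's theorem, this ball is precompact, so the kernel is finite-dimensional.

Put $\mathcal R_0=\eta\cL_0^{-1}\eta$. By Lemma~\ref{lExp}, $\bL\mathcal R_0-I$ is compact from $Y^{l+1}_\delta$ to $Y^l_\delta$. Thus
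$$
\bL(\mathcal R-\mathcal R_0\mathcal S)=I-(\bL\mathcal R_0-I)\mathcal S
$$
is a compact perturbation of the identity. Hence the range of $\bL_\delta$ is closed and has finite codimension.

\smallskip
2) \emph{Necessity.} If $\bL_\delta$ is Fredholm, then $\|u\|\le C\|\bL u\|+\|C_0u\|$ with a compact operator $C_0$. Taking $u=v_\tau$, we get $\|v\|\le C\|\cL_0v\|$. Hence there are no eigenvalues on the line.

Apply the same estimate, in the unweighted spaces, to $u=Kh$. By (L3),
$$
\|h\|_l\le C\bigl(\|(I+TK)h\|_l+\|h\|_{l-1}+\|C_0Kh\|\bigr).
$$
If $\Pi_Rh=0$ and $R$ is large, the last two terms are absorbed. This is the first estimate in \eqref{eE} for $A_l$.

Finally, apply \eqref{eDec} to the image $u$ of $\{0,\mathbf f\}$ under a right regularizer. We obtain a bounded $A'$ with $A_lA'=I+J$, where $J$ is the sum of a compact operator and an operator gaining one derivative. Then $\|J^*(I-\Pi_R)\|=\|(I-\Pi_R)J\|\to0$. The identity $A'^*A_l^*=I+J^*$ gives the second estimate in \eqref{eE}. By Lemma~\ref{lRed}, $(\mathrm E_\delta)$ holds.
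\end{proof}

\section{Asymptotics of solutions and the index}\label{sA}

{\bf I.} Let $\delta_1<\delta$, let $N$ be the integer part of $\delta-\delta_1$, and let $\bL_\delta$ be Fredholm. Then $\tL_0^{-1}$ is meromorphic. Equip $\mathcal Q_\lambda$ with the inner product $\sum_k(\varphi_k,\varphi_k')_{L_2(\Sigma)}$ of the coefficients. Choose an orthonormal basis in $\mathcal Z_\lambda$ for each eigenvalue in the strip
\begin{equation}\label{eStrip}
\delta_1<\im\lambda<\delta .
\end{equation}
Denote all these functions by $U_j^0$, and the corresponding eigenvalues by $\lambda_j$. Let $U_j^n\in\mathcal Q_{\lambda_j-in}$ be the unique solution, orthogonal to $\mathcal Z_{\lambda_j-in}$, of
$$
\cL_0U_j^n=-\sum_{k=1}^ne^{kt}\cL_kU_j^{n-k},\qquad n\ge1.
$$
Put
$$
\cU_j=\eta\sum_{0\le n\le\im\lambda_j-\delta_1}U_j^n .
$$

\begin{lemma}\label{lU}
We have $\cU_j\in X^\infty_\delta$ and $\bL\cU_j\in Y^\infty_{\delta_1}$. If $u-\sum c_j\cU_j\in X^l_{\delta_1}$ for a finite sum, then $\widehat{\eta u}$ is meromorphic for $\im\lambda>\delta_1$ and
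\begin{equation}\label{eRes}
c_j=\Bigl(-i\Res_{\lambda=\lambda_j}e^{i\lambda t}\widehat{\eta u}(\lambda),\ U_j^0\Bigr).
\end{equation}
In particular, the functions $\cU_j$ are linearly independent modulo $X^l_{\delta_1}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lExp} to $\cU_j$. The remainder lies in $Y^\infty_{\delta_1}$ because $\delta-N-1<\delta_1$. Near $t=-\infty$, all terms $e^{i\lambda t}t^k$ with $\im\lambda\ge\delta_1$ cancel by construction. Next, the transform of a cut-off element $U\in\mathcal Q_z$ has its only pole at $z$, and $-i$ times the residue of $e^{i\lambda t}$ times this transform is $U$. The transform of the part in $X^l_{\delta_1}$ is holomorphic for $\im\lambda>\delta_1$. Now \eqref{eRes} follows from the orthogonality conditions.
\end{proof}

\begin{theorem}\label{tA}
Let $\delta_1<\delta$, and let $\bL_\delta$ and $\bL_{\delta_1}$ be Fredholm. Then the strip \eqref{eStrip} contains finitely many eigenvalues. Let $\varkappa$ be the sum of their full multiplicities. If $u\in X^{l_0}_\delta$ and $\bL u\in Y^l_{\delta_1}$ for some $l_0,l\ge0$, then
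\begin{equation}\label{eAs}
u=\sum_{j=1}^\varkappa c_j\cU_j+w,\qquad w\in X^l_{\delta_1},
\end{equation}
with uniquely determined constants $c_j$. Moreover,
$$
\ind\bL_\delta=\ind\bL_{\delta_1}+\varkappa .
$$
If $\bL_\delta$ is Fredholm and $\bL_{\delta_1}$ is not, then \eqref{eAs} fails for every finite family of functions $\cU_j$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lReg} we may take $l_0=l$. Put $\mathcal D=\{u\in X^l_\delta:\bL u\in Y^l_{\delta_1}\}$.

1) The dimension of $\mathcal D/X^l_{\delta_1}$ is at most $\dim\ker\bL_\delta+\dim\operatorname{coker}\bL_{\delta_1}$. By Lemma~\ref{lU}, $\varkappa$ is finite.

2) We claim that $\tL_0(\lambda)^{-1}$ is polynomially bounded in the closed strip, away from its poles, for each smoothness index $\ge1$. On the two boundary lines this is Theorem~\ref{tF}. Variation of constants, Gronwall's inequality and Cramer's rule give $\tL_0^{-1}=\mathcal E/\Delta$. Here $\mathcal E$ and the characteristic determinant $\Delta\not\equiv0$ are entire functions of finite order. By the minimum modulus theorem \cite[\S8.7]{Ti}, there are $n_0$ and $R_j\to\infty$ such that $|\Delta|\ge\exp(-R_j^{n_0})$ for $|\lambda|=R_j$.

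Multiply $\tL_0^{-1}$ by a rational function which removes its poles in the strip and makes it bounded on the two lines. Multiply it further by $\exp(-\tau\cosh c\lambda)$, where $\tau>0$ and $c>0$ is small. The product tends to zero on the arcs $|\lambda|=R_j$ within the strip. Apply the maximum principle and let $\tau\to0$. The claim follows.

3) Let $u\in\mathcal D$. The range of $\bL_{\delta_1}$ is closed and has finite codimension, so it has a complement consisting of smooth right-hand sides vanishing near $\cK$. Subtracting an element of $X^l_{\delta_1}$ from $u$, we may assume that $\bL u$ is of this kind. Then $u\in X^\infty_\delta$ by Lemma~\ref{lReg}.

Suppose that $v\in X^\infty_{\delta'}$ and $\bL v\in Y^\infty_{\delta_1}$. Let $\max(\delta_1,\delta'-1)\le\delta''<\delta'\le\delta$, and let the lines $\im\lambda=\delta',\delta''$ contain no eigenvalues. By Lemma~\ref{lExp},
$$
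\cL_0\eta v\in Y^\infty_{\delta'}(\cC)\cap Y^\infty_{\delta''}(\cC).
$$
By step 2, we can move the contour in the inversion formula from the first line to the second. Thus, modulo $X^\infty_{\delta''}$, the function $v$ is a linear combination of the $\eta U^0_j$ with $\delta''<\im\lambda_j<\delta'$. For these $j$ we have $\cU_j-\eta U_j^0\in X^\infty_{\delta''}$. Hence, for suitable $c_j$, the function $v-\sum c_j\cU_j$ lies in $X^\infty_{\delta''}$, and $\bL$ still maps it into $Y^\infty_{\delta_1}$. Starting from $v=u$ and $\delta'=\delta$, we reach $\delta''=\delta_1$ in finitely many steps. This proves \eqref{eAs}.

4) We have shown that $\mathcal D=X^l_{\delta_1}\oplus\operatorname{span}\{\cU_j\}$. Therefore $\bL:\mathcal D\to Y^l_{\delta_1}$ has index $\ind\bL_{\delta_1}+\varkappa$. Its kernel is $\ker\bL_\delta$, and its range is $Y^l_{\delta_1}\cap\bL X^l_\delta$. Since $Y^l_{\delta_1}$ is dense in $Y^l_\delta$, the codimension of this range equals $\dim\operatorname{coker}\bL_\delta$. The index formula follows.

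5) Suppose only that $\bL_\delta$ is Fredholm and that $\mathcal D/X^l_{\delta_1}$ is finite-dimensional. Then $\bL X^l_{\delta_1}$ has finite codimension in $\bL\mathcal D$, and $\bL\mathcal D$ has finite codimension in $Y^l_{\delta_1}$. Also $\ker\bL_{\delta_1}\subset\ker\bL_\delta$. So $\bL_{\delta_1}$ is Fredholm, which proves the last assertion.
\end{proof}

\begin{remark}
For \eqref{eAs}, eigenvalues on the line $\im\lambda=\delta$ may be allowed, provided $(\mathrm E_\delta)$ holds and $\bL_{\delta_1}$ is Fredholm. Indeed, $(\mathrm E_\delta)$ is an open condition in $\delta$, and there are only countably many eigenvalues. So we can increase $\delta$ slightly. By \eqref{eRes}, the additional terms have zero coefficients.
\end{remark}

\section{Calculation of the coefficients}\label{sC}

{\bf I.} Let $\bL_\delta$ and $\bL_{\delta_1}$ be Fredholm, and put $l'=\max(l,2N+1)$. Define meromorphic operator-valued functions by
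$$
R_0(\lambda)=\tL_0(\lambda)^{-1},\qquad
R_n(\lambda)=-\sum_{k<n}R_k(\lambda)\,\tL_{n-k}(\lambda+in)\,\tL_0(\lambda+in)^{-1}.
$$
Since $\tL_k$ loses at most $k$ derivatives, $R_n$ maps right-hand sides of smoothness index $n$ into $W_2^{2m}(\Sigma)$. For $F\in Y^{l'}_{\delta_1}$ put
\begin{equation}\label{eV}
\cV_j(F)=\Bigl(-i\Res_{\lambda=\lambda_j}e^{i\lambda t}\sum_{k=0}^NR_k(\lambda)\widehat{\eta F}(\lambda+ik),\ U_j^0\Bigr).
\end{equation}
These functionals are determined by finitely many Taylor coefficients of the problem at $\cK$. If $\delta-\delta_1<1$, only $k=0$ occurs, and $\cV_j$ is the pairing with a cut-off power solution of the adjoint model problem.

\begin{lemma}\label{lV}
If $u\in X^{l'}_\delta$ and $F=\bL u\in Y^{l'}_{\delta_1}$, then $|c_j-\cV_j(F)|\le C\|u\|_{X^{l'}_\delta}$.
\end{lemma}

\begin{proof}
Put $v=\eta u$. By Lemma~\ref{lExp}, $\sum_{k\le N}e^{kt}\cL_kv=\eta F+H$, where $H$ is supported in a left half of $\cC$ and $\|H\|_{Y^N_{\delta-N-1}}\le C\|u\|_{X^{l'}_\delta}$. By meromorphic continuation, for $\im\lambda>\delta_1$,
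$$
\sum_{k\le N}\tL_k(\lambda+ik)\hat v(\lambda+ik)=\widehat{\eta F}(\lambda)+\hat H(\lambda).
$$
Replace $\lambda$ by $\lambda+in$, multiply by $R_n(\lambda)$, and sum over $n\le N$. By the definition of $R_n$,
$$
\hat v(\lambda)=\sum_{n\le N}R_n(\lambda)(\widehat{\eta F}+\hat H)(\lambda+in)
-\sum_{\substack{n,k\le N\\ n+k>N}}R_n(\lambda)(\tL_k\hat v)(\lambda+in+ik).
$$
Substitute this in \eqref{eRes}. The terms with $F$ give $\cV_j(F)$. In the others, $\hat H$ is evaluated in the half-plane $\im\lambda>\delta-N-1$ and $\hat v$ in the half-plane $\im\lambda>\delta$. There these functions are holomorphic and locally bounded by $C\|u\|_{X^{l'}_\delta}$, in the required norms.
\end{proof}

{\bf II.} Put $d=\dim\ker\bL_\delta-\dim\ker\bL_{\delta_1}$. The coefficient vectors of the solutions of the homogeneous problem form a $d$-dimensional subspace of $\mathbb C^\varkappa$. After renumbering the $\cU_j$, it is given by equations
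$$
c_j=\sum_{k\le d}z_{jk}c_k,\qquad d<j\le\varkappa .
$$

\begin{theorem}\label{tC}
Let $\bL_\delta$ and $\bL_{\delta_1}$ be Fredholm. For each $j>d$ there is a solution $\cY_j\in(Y^l_{\delta_1})^*$ of the homogeneous adjoint problem $\bL_{\delta_1}^*\cY_j=0$ with the asymptotics
\begin{equation}\label{eY}
\cY_j\equiv\cV_j-\sum_{k\le d}z_{jk}\cV_k\pmod{(Y^{l'}_\delta)^*}.
\end{equation}
For any such $\cY_j$ and any $u\in X^l_\delta$ with $\bL u=F\in Y^l_{\delta_1}$, the coefficients in \eqref{eAs} satisfy
\begin{equation}\label{eC}
c_j=\cY_j(F)+\sum_{k\le d}z_{jk}c_k,\qquad d<j\le\varkappa .
\end{equation}
The coefficients $c_1,\dots,c_d$ take arbitrary values as $u$ runs over the solutions with a given $F$. In particular, if $d=0$, then $c_j=\cY_j(F)$ for all $j$.
\end{theorem}

Here \eqref{eY} means that the difference of the two sides, as a functional on $Y^{l'}_{\delta_1}$, is continuous in the norm of $Y^{l'}_\delta$.

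\begin{proof}
The functional $c_j-\sum_kz_{jk}c_k$ is continuous on $\mathcal D=X^l_{\delta_1}\oplus\operatorname{span}\{\cU_j\}$. It vanishes on the kernel of the Fredholm operator $\bL:\mathcal D\to Y^l_{\delta_1}$. So it equals $\cY_j\circ\bL$ for some $\cY_j\in(Y^l_{\delta_1})^*$, which is \eqref{eC}. It also vanishes on $X^l_{\delta_1}$, whence $\bL^*_{\delta_1}\cY_j=0$.

If $F\in Y^{l'}_{\delta_1}\cap\bL X^{l'}_\delta$, choose a solution with $\|u\|_{X^{l'}_\delta}\le C\|F\|_{Y^{l'}_\delta}$. By Lemma~\ref{lV}, the difference of the two sides of \eqref{eY} at $F$ is bounded by $C\|F\|_{Y^{l'}_\delta}$. Such $F$ form a subspace of $Y^{l'}_{\delta_1}$ which has finite codimension and is closed in the norm of $Y^{l'}_\delta$. Hence the bound extends to all of $Y^{l'}_{\delta_1}$.

Let $\cY$ be the difference of two adjoint solutions satisfying \eqref{eY}. It annihilates $\bL X^l_{\delta_1}$ and is continuous in the norm of $Y^{l'}_\delta$. Approximating $\cU_k$ in $X^{l'}_\delta$ by smooth functions vanishing near $\cK$, we get $\cY(\bL\cU_k)=0$. Thus $\cY$ annihilates $\bL\mathcal D$, and \eqref{eC} does not depend on the choice of $\cY_j$. The assertion on $c_1,\dots,c_d$ follows from the definition of $d$.
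\end{proof}

\section{Explicit conditions for tangential transformations}\label{sT}

{\bf I.} Consider the directed graph whose vertices are the sides and whose edges are the tangential branches. Let $p_\gamma\in\fA$ be multiplication by the indicator of the half-line $t<0$ corresponding to the side $\gamma$. By pseudolocality, $\cT_e\equiv p_\gamma\cT_ep_{\gamma'}$ for $e:\gamma\to\gamma'$. By \eqref{eCalc} and the Neumann series, $(\mathrm E_\delta)$ holds if the matrix
$$
\Bigl(\,\sum_{e:\gamma\to\gamma'}\beta_e^{-\delta}\sup_s\|M_e(s)\|\Bigr)_{\gamma,\gamma'}
$$
has spectral radius less than $1$. In particular, \emph{if the graph has no cycles, then $(\mathrm E_\delta)$ holds for all $\delta$}.

To obtain a criterion, we assume the following in this section.

\begin{condition}\label{cOne}
Each side has at most one tangential branch.
\end{condition}

The cycles are then disjoint, and no edge leaves a cycle. Modulo $\fJ$, the operator $I+\cT_\delta$ is block triangular. One diagonal block is unipotent, and the other is the direct sum of the blocks of the cycles. Consider a cycle $e_1,\dots,e_p$ (a loop if $p=1$) and put
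\begin{gather*}
t_0=t,\quad t_j=\psi_{e_j}(t_{j-1}),\quad\Psi(t)=t_p,\quad\beta=\beta_{e_1}\cdots\beta_{e_p},\\
b(t,\xi)=(-1)^pb_{e_1}(t_0,\xi)\cdots b_{e_p}(t_{p-1},\xi),\qquad V=\beta^{-\delta}\Op(b)S_\Psi .
\end{gather*}
Eliminate $p-1$ of the sides and use \eqref{eCh}. We see that the block of this cycle is invertible modulo $\fJ$ if and only if $I-V$ is. In that case we call the cycle \emph{regular}. Thus \emph{$(\mathrm E_\delta)$ holds if and only if all cycles are regular.}

Regularity depends on the relative size, as $t\to-\infty$, of the displacement along the boundary and the distance from it:
$$
\theta(t)=\Psi(t)-t,\qquad\eps(t)=\sum_j\eps_{e_j}(t_{j-1}).
$$
Both are smooth functions of $r$, and $\theta\to\ln\beta$. Put
\begin{gather*}
\mu_n=\limsup_{|\xi|\to\infty}\,\sup_t\|b(t,\xi)b(\Psi t,\xi)\cdots b(\Psi^{n-1}t,\xi)\|,\qquad
\mu_*=\lim_{n\to\infty}\mu_n^{1/n},\\
b^\pm=(-1)^pM_{e_1}(\pm0)\cdots M_{e_p}(\pm0).
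\end{gather*}
The limit exists because $\mu_n$ is submultiplicative.

\begin{theorem}\label{tT}
{\rm(a)} If $\theta=O(\eps)$, the cycle is regular if and only if
$$
\liminf_{|\xi|\to\infty}\,\inf_t\bigl|\det\bigl(I-e^{i\theta(t)\xi}b(t,\xi)\bigr)\bigr|>0.
$$

{\rm(b)} If $\eps=o(\theta)$, in particular if $\beta\ne1$, the cycle is regular if and only if $\mu_*<\beta^\delta$.

{\rm(c)} If $m=1$ and $\theta$ is not $O(\eps)$, the cycle is regular if and only if $|b^\pm|<\beta^\delta$ for both signs.
\end{theorem}

The only case left out is that in which $m\ge2$, both $\theta$ and $\eps$ vanish to infinite order at $r=0$, and $|\theta|/\eps$ is unbounded without tending to infinity.

\begin{proof}
1) Let $w\in C_0^\infty(\mathbb R)$, $\|w\|=1$. Let $h_j|\xi_j|\to\infty$ and $h_j|\xi_j|^{1/2}\to0$, and put
$$
w_j(t)=h_j^{-1/2}w\bigl((t-t_j)/h_j\bigr)e^{i\xi_jt},
$$
where now $t_j$ is an arbitrary sequence. For $x\in\mathbb C^m$, $c\in S^0_{1,1/2}$ and $J\in\fJ$,
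\begin{equation}\label{ePack}
\|(\Op(c)-c(t_j,\xi_j))xw_j\|\to0,\qquad\|Jxw_j\|\to0 .
\end{equation}
Indeed, by $L_2$ boundedness we may replace $w$ by a function with $\hat w\in C_0^\infty$. After rescaling, the symbol becomes $c(t_j+h_jy,\xi_j+\zeta/h_j)$. Its derivatives of positive order tend to zero uniformly for $y\in\mathbb R$ and bounded $\zeta$.

\smallskip
2) Let $\theta=O(\eps)$, so that $\beta=1$. Glaeser's inequality for $\eps$ and for $C\eps+\theta\ge0$ gives $|\theta'|^2\le C'\eps$. The symbol $b$ satisfies \eqref{eSym} with $\eps$ in place of $\eps_e$. Hence $c=e^{i\theta\xi}b$ is admissible. By \eqref{eCh},
$$
V\equiv S_\Psi\Op\bigl(b(\Psi^{-1}t,\xi)\bigr)=\sqrt{\Psi'}\Op(c)\equiv\Op(c).
$$
If the condition in (a) holds, the symbol $(I-c)^{-1}$, cut off to large $|\xi|$, gives an inverse modulo $\fJ$. If it fails, then \eqref{ePack} with $h_j=|\xi_j|^{-3/4}$ contradicts \eqref{eE}. This proves (a).

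\smallskip
3) By \eqref{eCalc} and \eqref{eCh}, $\|V^n\|_{\fA/\fJ}\le\beta^{-n\delta}\mu_n$. So $\mu_*<\beta^\delta$ implies regularity. If $m=1$, then $M_e$ is a decaying exponential on each half-line, and $\mu_*\le\max|b^\pm|$. This proves sufficiency in (b) and (c).

\smallskip
4) Let the cycle be regular, and suppose that $\theta$ is not $O(\eps)$. Since $\theta'$ and $\eps'$ tend to zero, for fixed $k\in\mathbb Z$ and $t\to-\infty$ we have
\begin{equation}\label{eOrb}
\Psi^kt=t+(k+o(1))\theta(t),\qquad\eps(\Psi^kt)=\eps(t)+o(\theta(t)).
\end{equation}
Consider the uniformly bounded sequences $\mathbf b(t,\xi)=(\beta^{-\delta}b(\Psi^kt,\xi))_{k\in\mathbb Z}$ in the topology of termwise convergence. Let $\fB_R$ be the closure of
$$
\{\mathbf b(t,\xi):\ t<-R,\ |\xi|>R,\ |\theta(t)\xi|>R\}.
$$
For fixed $t$, we have $\mathbf b(t,\xi)\to0$ as $\xi\to\pm\infty$. So $\fB_R$ is compact and connected and contains $0$. The same is true of $\fB=\bigcap_R\fB_R$.

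For $\mathbf b\in\fB$ define the operator $V_{\mathbf b}$ in $\ell_2(\mathbb Z;\mathbb C^m)$ by $(V_{\mathbf b}x)_k=\mathbf b_kx_{k+1}$. Write $\mathbf b=\lim\mathbf b(t_j,\xi_j)$ with $t_j\to-\infty$, $|\xi_j|\to\infty$ and $|\theta(t_j)\xi_j|\to\infty$. Take
$$
h_j=|\xi_j|^{-1}\min\bigl(|\xi_j|^{1/4},|\theta(t_j)\xi_j|^{1/2}\bigr),\qquad w_{jk}=S_\Psi^{-k}w_j .
$$
Then $h_j=o(\theta(t_j))$. By \eqref{eOrb}, for $k$ in a fixed finite set and large $j$, the functions $w_{jk}$ have disjoint supports and are therefore orthonormal. For a finitely supported sequence $x$, relations \eqref{eCh} and \eqref{ePack} give
$$
V\sum_kx_kw_{jk}=\sum_k(V_{\mathbf b}x)_kw_{jk}+o(1),
$$
and the same holds for the adjoints. Moreover, $\Pi_Rw_{jk}\to0$ for each $R$. By \eqref{eE}, the operators $I-V_{\mathbf b}$ are invertible, uniformly in $\mathbf b\in\fB$.

Conjugation by $\operatorname{diag}(z^k)$, $|z|=1$, takes $V_{\mathbf b}$ to $zV_{\mathbf b}$. Hence the resolvent of $V_{\mathbf b}$ is uniformly bounded on the unit circle. The Riesz projection for the part of the spectrum outside this circle commutes with all $\operatorname{diag}(z^k)$, so it is block diagonal. Each block is a projection in $\mathbb C^m$. It depends continuously on $\mathbf b$, because the resolvent is strongly continuous in $\mathbf b$. Its rank is therefore constant on $\fB$, and at $\mathbf b=0$ it is zero. Thus the spectrum of $V_{\mathbf b}$ lies inside the unit circle. Integrating the resolvent over a slightly smaller circle, we find $\nu<1$ such that
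\begin{equation}\label{eDecay}
\|\mathbf b_0\cdots\mathbf b_{n-1}\|\le\|V_{\mathbf b}^n\|\le C\nu^n\qquad(\mathbf b\in\fB,\ n\ge1).
\end{equation}

\smallskip
5) Choose $t_j\to-\infty$ with $\eps(t_j)/\theta(t_j)\to0$, and put $\xi_j=\pm R_j/|\theta(t_j)|$, where $R_j\to\infty$ slowly enough. By \eqref{eOrb}, $\eps(\Psi^kt_j)\xi_j\to0$ for every $k$. So the constant sequences $\beta^{-\delta}b^\pm$ belong to $\fB$, and \eqref{eDecay} proves (c).

If $\eps=o(\theta)$, every limit of $\mathbf b(t_j,\xi_j)$ with $|\xi_j|\to\infty$ belongs to $\fB$. To see this, pass to a subsequence. If $t_j$ is bounded below, the limit is $0$. If $t_j\to-\infty$ and $|\theta(t_j)\xi_j|\to\infty$, it lies in $\fB$ by definition. If $t_j\to-\infty$ and $\theta(t_j)\xi_j$ is bounded, it is one of the two constant sequences, by \eqref{eOrb}. Now \eqref{eDecay} gives $\beta^{-n\delta}\mu_n\le C\nu^n$, which proves (b).
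\end{proof}

{\bf II.} Suppose that at least one branch of the cycle has contact of finite order. Then $\eps$ vanishes at $r=0$ to a finite order $q\ge1$. Put
$$
\alpha_j=\lim_{r\to0}r^{-q}\eps_{e_j}(t_{j-1}),\qquad
M(s)=(-1)^pM_{e_1}(\alpha_1s)\cdots M_{e_p}(\alpha_ps).
$$
If $\alpha_j=0$, the $j$th factor means $M_{e_j}(\pm0)$ for $\pm s>0$. Below, ``all $s$'' means all real $s\ne0$ together with $s=\pm0$, and $\spr$ is the spectral radius.

\begin{corollary}\label{cor}
Exactly one of the following three cases occurs.
\begin{enumerate}
\item $\beta\ne1$. The cycle is regular if and only if $\spr M(\pm0)<\beta^\delta$ for both signs.
\item $\beta=1$ and $r^q=o(\theta)$. The cycle is regular if and only if $\spr M(s)<1$ for all $s$.
\item $\beta=1$ and $\theta=\tau r^q+o(r^q)$ with $\tau\in\mathbb R$. The cycle is regular if and only if $\det(I-e^{i\tau s}M(s))\ne0$ for all $s$.
\end{enumerate}
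\end{corollary}

\begin{proof}
The cases are exhaustive because $\theta$ is smooth in $r$. As $|\xi|\to\infty$, we have $b(t,\xi)-M(r^q\xi)\to0$ uniformly in $t$. Indeed, both terms are small when $r^q|\xi|$ is large, and $r\to0$ when $r^q|\xi|$ stays bounded. In case 3 the same argument gives $e^{i\theta\xi}b-e^{i\tau r^q\xi}M(r^q\xi)\to0$, and we apply Theorem~\ref{tT}(a).

In the other two cases we apply Theorem~\ref{tT}(b), with
$$
\mu_n=\sup_s\|M(s)M(\beta^qs)\cdots M(\beta^{(n-1)q}s)\|.
$$
If $\beta=1$, compactness shows that $\mu_*<1$ if and only if $\spr M(s)<1$ for all $s$. Let $\beta\ne1$. Letting $s\to\pm0$ gives $\mu_*\ge\spr M(\pm0)$. Conversely, fix a sign and a number $\nu>\spr M(\pm0)$, and choose a norm in which $\|M(\pm0)\|<\nu$. All the factors have norm at most $\nu$, except for a number of them that is bounded independently of $s$ and $n$. Hence $\mu_*=\max\spr M(\pm0)$.
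\end{proof}

\section{Example}\label{sE}

{\bf I.} Let $\partial G$ consist of two arcs with common endpoints $g=0$ and $h$. Near $0$, let $G$ be the angle $0<\omega<\omega_0$, with $\Upsilon_1$ on the ray $\omega=0$. Consider the problem
$$
\Delta u=f,\qquad u|_{\Upsilon_1}+\alpha\,u\circ\Omega=f_1,\qquad u|_{\Upsilon_2}=f_2,\qquad\alpha\in\mathbb C .
$$
Suppose that $\Omega(h)\in G$, that $\Omega$ is injective, and that near $0$, in Cartesian coordinates,
$$
\Omega(r,0)=(\beta r+\tau r^{j+1},\ r^{q+1}),\qquad1\le j\le q,\quad\beta>0,\quad\tau\in\mathbb R.
$$
Here $\cK=\{g,h,\Omega(h)\}$. There is one loop, and $M(s)=-\alpha e^{-|s|/\beta}$. By Corollary~\ref{cor}, condition $(\mathrm E_\delta)$ reads as follows:
$$
\begin{array}{ll}
|\alpha|<\beta^\delta&\text{if }\beta\ne1;\\[2pt]
|\alpha|<1&\text{if }\beta=1,\ j<q,\ \tau\ne0;\\[2pt]
-\alpha\notin\{e^{|s|+i\tau s}:s\in\mathbb R\}&\text{if }\beta=1\text{ and either }j=q\text{ or }\tau=0.
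\end{array}
$$
The eigenvalues coming from $g$ are the zeros of $(1+\alpha\beta^{i\lambda})\lambda^{-1}\sinh\lambda\omega_0$. Those coming from $h$ and $\Omega(h)$ form a discrete subset of the imaginary axis.

Thus, if $\beta\ne1$, the problem is not Fredholm on the whole half-line of weights $\beta^\delta\le|\alpha|$. Yet only a discrete set of the lines $\im\lambda=\delta$ contains eigenvalues.

Now take $\alpha=2$. For $\Omega(r,0)=(r,r^3)$, the problem is Fredholm for all $\delta$ outside a discrete set. For $\Omega(r,0)=(r+r^2,r^3)$, it is Fredholm for no $\delta$. The two problems have the same model operator. Hence the stability under nonlinear perturbations proved in \cite{Gn} does not extend to tangential transformations.

\medskip
{\bf II.} Put $\nu=\pi/\omega_0$. The power solution $r^\nu\sin\nu\omega$ leaves the discrepancy $\alpha\nu\beta^{\nu-1}r^{\nu+q}+O(r^{\nu+q+1})$ in the nonlocal condition. If $(1+\alpha\beta^{\nu+q})\sin q\omega_0\ne0$, the recursion of Section~\ref{sA} continues it as
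$$
r^\nu\sin\nu\omega+\frac{\alpha\nu\beta^{\nu-1}}{(1+\alpha\beta^{\nu+q})\sin q\omega_0}\;r^{\nu+q}\sin\bigl((\nu+q)(\omega_0-\omega)\bigr)+\cdots .
$$
Whenever the problem is Fredholm for two weights $\delta_1<-\nu<\delta$, this series, truncated at the weight $\delta_1$, enters the expansion \eqref{eAs}. The coefficients of that expansion are given by Theorem~\ref{tC}.

\end{document}
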